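# Optimal Body-Order Approximations of Tight-Binding Models with Defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponential rate at which the electron density and the site energy of a tight-binding model can be approximated by sums of $N$-body potentials. Defect states in the band gap do not lower this rate, for the observables or for their derivatives, as long as their number in a ball grows more slowly than its radius. Matching lower bounds show that neither the rate nor this growth condition can be improved. At zero Fermi-temperature, if a defect level may cross the chemical potential, the optimal error for the site energy in dimension $d\ge2$ is only $\exp(-\Theta(N^{1/d}))$, whereas a nonlinear scheme still converges exponentially.

## 1. Introduction

An interatomic potential replaces an electronic structure model by a sum of site energies, each a function of the environment of one atom. In moment tensor potentials [16] and the atomic cluster expansion [9], the site energy is itself a sum over clusters of at most $N$ atoms, and $N$ is called the *body-order*. Rapid convergence in $N$ is an input to the approximation theory of these models [1], and it is still debated in the machine learning literature [5, 7]. This paper determines the best possible rate for tight-binding models.

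The closest earlier work is that of Thomas, Chen and Ortner [18]. They observed that a diagonal entry of a polynomial in the Hamiltonian has finite body-order. Polynomial interpolation on the spectral bands then gives exponential convergence, with exponent of order $\mathsf g+\beta^{-1}$, where $\mathsf g$ is the band gap and $\beta$ the inverse Fermi-temperature [18, Theorem 2.3]. Their bound for derivatives has half the exponent.

A point defect typically places eigenvalues in the gap. The exponent of the linear scheme then drops to order $\mathsf g^{\rm def}+\beta^{-1}$, where $\mathsf g^{\rm def}$ is the gap left between the defect levels [18, Theorem 2.4]. In [18, §3.2] this is singled out as possibly the main limitation of the linear theory. For finitely many eigenvalues, a *nonlinear* function of the moments of the Hamiltonian restores the defect-free exponent [18, Theorem 2.5]. Convergence of its derivatives is proved only under additional hypotheses on the local density of states [18, Appendix C]. Exponents unaffected by isolated eigenvalues are also known for spatial decay [2, 14]. We know of no lower bounds that apply to all body-ordered approximations.

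Our main result, Theorem 2.1, is that the nonlinearity is not needed. A sum of $N$-body potentials, independent of the configuration, attains the defect-free exponent. The derivatives converge with the same exponent, without any regularity hypothesis. The constants do not depend on the number of defects, so that a small positive concentration is allowed.

We then show that this result is sharp. If only the spectrum is constrained, the worst-case $N$-body error *equals* an error of best polynomial approximation (Theorem 2.3). It follows that the exponent and the sparsity hypothesis of Theorem 2.1 are optimal (Theorem 2.4). Finally, the hypothesis that defect levels stay away from the chemical potential at zero temperature cannot be removed. Without it, nonlinear schemes are provably better than linear ones (Theorem 2.5).

The upper bound uses an approximate inverse chosen column by column, as in [11], and a path expansion of the resolvent, as in localisation theory [10]. The new step is to count the *distinct* defect sites that a path can visit. The lower bounds use the orthogonality of parity to functions of low degree [12]. The idea of encoding parity in a tridiagonal matrix is from [4], and that of building this matrix from the extremal points of a best approximation is due to Montanaro and Shao [13]. We adapt their construction to diagonal entries and realise it in one fixed tight-binding model.

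## 2. Results

### 2.1. Preliminaries

#### 2.1.1. Tight binding model

We work in the setting of [18]. A configuration $u$ assigns to each $\ell$ in a finite or countable set $\Lambda$ a state $u_\ell=(\mathbf r_\ell,v_\ell,Z_\ell)$, consisting of a position in $\mathbb R^d$, an effective potential and a species. Write $\mathbf r_{\ell k}=\mathbf r_k-\mathbf r_\ell$, $r_{\ell k}=|\mathbf r_{\ell k}|$ and $u_{\ell k}=(\mathbf r_{\ell k},v_\ell,v_k,Z_\ell,Z_k)$.

**(TB)** *The Hamiltonian has real $N_{\rm b}\times N_{\rm b}$ blocks*
$$
\mathcal H(u)_{\ell k}=h(u_{\ell k})+\sum_{m\notin\{\ell,k\}}t(u_{\ell m},u_{km})+\delta_{\ell k}v_\ell\,\mathrm{Id}. \tag{2.1}
$$
*The functions $h,t$ do not depend on $v$, are $C^1$ in the positions, and satisfy*
$$
|h(u_{\ell k})|+|\nabla h(u_{\ell k})|\le h_0e^{-\gamma_0r_{\ell k}},\qquad
|t(u_{\ell m},u_{km})|+|\nabla t(u_{\ell m},u_{km})|\le h_0e^{-\gamma_0(r_{\ell m}+r_{km})}.
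$$
*Exchanging $\ell$ and $k$ transposes $h$ and $t$. An orthogonal transformation of the positions conjugates $\mathcal H$ by a block-diagonal orthogonal matrix.*

We fix $r_0,v_0>0$ as part of the model and consider only *admissible* configurations, for which $\inf_{\ell\ne k}r_{\ell k}>r_0$ and $\sup_\ell|v_\ell|<v_0$. We set $\kappa=1$ for two-centre models ($t\equiv0$) and $\kappa=2$ otherwise, and write $\partial_m=(\partial/\partial\mathbf r_m,\partial/\partial v_m)$.

#### 2.1.2. Local observables and body-order

The local density of states $D_\ell$ is the positive measure of mass $N_{\rm b}$ with
$$
O_\ell(u):=\operatorname{tr}\,[O(\mathcal H(u))]_{\ell\ell}=\int O\,dD_\ell .
$$
Unless stated otherwise, $O$ is $F^\beta$ (electron density) or $G^\beta$ (site energy). For a fixed chemical potential $\mu$, these are
$$
F^\beta(z)=\big(1+e^{\beta(z-\mu)}\big)^{-1},\qquad G^\beta(z)=\tfrac2\beta\log\big(1-F^\beta(z)\big)\qquad(\beta<\infty),
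$$
and $F^\infty=\chi_{(-\infty,\mu)}$, $G^\infty(z)=2(z-\mu)\chi_{(-\infty,\mu)}(z)$.

**Definition 1.** A local quantity $\Phi$ has *body-order at most $N$* if there are potentials $V_0,\dots,V_{N-1}$, independent of the configuration and symmetric in the neighbours, such that
$$
\Phi_\ell(u)=\sum_{n=0}^{N-1}\ \sum_{\{k_1,\dots,k_n\}\subset\Lambda\setminus\{\ell\}}V_n(u_\ell;u_{\ell k_1},\dots,u_{\ell k_n}), \tag{2.2}
$$
with absolute convergence. For a class $\mathcal U$ of configurations, the *best $N$-body error* is
$$
\mathcal E_N(O;\mathcal U):=\inf_\Phi\ \sup_{u\in\mathcal U,\ \ell\in\Lambda}|O_\ell(u)-\Phi_\ell(u)|,
$$
where $\Phi$ ranges over all quantities of body-order at most $N$.

As in [18], approximations of the form (2.2) are called *linear*. For compact $X\subset\mathbb R$, we write $\|\cdot\|_X$ for the sup-norm and $\Delta_n(O;X):=\min_{\deg p\le n}\|O-p\|_X$.

#### 2.1.3. Bands and defect states

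A *band set* is a nonempty finite union of compact intervals of positive length. We fix band sets $E\subset\Sigma$. The set $E$ contains the bands of the host material, and $\Sigma\setminus E$ is the region in which defect states may lie. Outside §2.4 we assume the following whenever $O=F^\beta$ or $G^\beta$.

**(GAP)** *If $\beta=\infty$, then $\mu$ lies in a bounded component $(\lambda_-,\lambda_+)$ of $\mathbb R\setminus\Sigma$.*

For $\beta<\infty$ there is no restriction, and $\Sigma$ may be an interval covering the whole gap.

Let $g_X$ be the Green's function of $\mathbb C\setminus X$ with pole at infinity. For a band set $X\subset\Sigma$, define
$$
\gamma(X):=\begin{cases}g_X(\mu+i\pi/\beta),&\beta<\infty,\\[2pt] \max_{[\lambda_-,\lambda_+]}g_X,&\beta=\infty.\end{cases} \tag{2.3}
$$
The defect-free exponent of [18], per polynomial degree, is $g_E(\mu+i\pi/\beta)$. It equals $\gamma(E)$ for $\beta<\infty$ and is at most $\gamma(E)$ for $\beta=\infty$.

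We count the defect states in balls of radius $L$ by
$$
\nu(u,L):=\sup_{\ell\in\Lambda}\ \sum_{k:\,r_{\ell k}\le L}D_k(\mathbb R\setminus E).
$$

**Definition 2.** The class $\mathcal U_N(\theta)$ consists of all $u$ with $\sigma(\mathcal H(u))\subset\Sigma$ such that
$$
\nu(u,L)\le\theta L\qquad\text{for at least one }L\in(0,N].
$$
The class $\mathcal V_s$ consists of all $u$ with $\sigma(\mathcal H(u))\subset\Sigma$ whose spectrum outside $E$ consists of at most $s$ eigenvalues, counted with multiplicity.

The point defects of [18] belong to $\mathcal V_s$ for some $s$. On $\mathcal V_s$ we have $\nu\le s$, so $\mathcal V_s\subset\mathcal U_N(\theta)$ for all $N\ge s/\theta$.

### 2.2. Linear body-ordered approximation with defects

**Theorem 2.1.** *Let $0<\beta\le\infty$ and $\varepsilon>0$. There are constants $\theta,\eta,C>0$ and, for every $N$, a quantity $O^N$ of body-order at most $N$ such that*
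$$
\big|O_\ell(u)-O^N_\ell(u)\big|\le C\,e^{-(\gamma(E)/\kappa-\varepsilon)N},
$$
$$
\big|\partial_mO_\ell(u)-\partial_mO^N_\ell(u)\big|\le C\,e^{-(\gamma(E)/\kappa-\varepsilon)N}e^{-\eta r_{\ell m}}
$$
*for all $u\in\mathcal U_N(\theta)$ and $\ell,m\in\Lambda$. The potentials of $O^N$ are $C^1$ and invariant under isometries. The constants depend only on $\varepsilon,\beta,\mu,E,\Sigma$ and the model.*

*Idea of the proof.* Take a polynomial of fixed large degree that approximates $(z-\,\cdot\,)^{-1}$ on $E$. Applied to $\mathcal H$, it gives a good approximation to most columns of the resolvent. The remaining columns can be recognised locally, and we replace each by a calculation on a ball of fixed radius. A Neumann series then converges at the defect-free rate. Each ball is paid for in body-order only once, however often a term returns to it, and terms that visit many different balls are negligible. The proof is in §4.2.

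Thus the exponent $\gamma(E)/\kappa$ is attained on every class on which $\nu(u,L)=o(L)$ uniformly. Since the hypothesis concerns a single scale, the theorem also covers infinitely many defects.

**Proposition 2.2 (Dilute defects).** *Let $E_0$ be a compact subset of the interior of $E$, and suppose $\sigma(\mathcal H(u^{\rm ref}))\subset E_0$. Let $u$ agree with $u^{\rm ref}$ outside a union of balls of radius $R_{\rm def}$ whose centres are at mutual distance at least $L\ge1$. Then $\nu(u,L)\le C_{\rm def}$, where $C_{\rm def}$ depends only on $E_0,E,R_{\rm def}$ and the model.*

If in addition $\sigma(\mathcal H(u))\subset\Sigma$ and $L\ge C_{\rm def}/\theta$, then Theorem 2.1 applies to $u$ for all $N\ge L$. The reference configuration need not be periodic, so it may include the elastic distortion around the defects.

### 2.3. Lower bounds

No lower bound can hold for every model, since (TB) allows $h=t=0$. We therefore exhibit models for which the upper bounds are attained.

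**Theorem 2.3.** *Let $X\subset\Sigma$ be compact and infinite, let $O:X\to\mathbb R$ be any continuous function, and let $N\ge2\kappa$. For every model,*
$$
\mathcal E_N\big(O;\{u:\sigma(\mathcal H(u))\subset X\}\big)\le N_{\rm b}\,\Delta_{\lfloor N/\kappa\rfloor}(O;X). \tag{2.4}
$$
*For each $d\ge2$ and $\kappa\in\{1,2\}$ there is a model, depending only on $d$, $\kappa$ and $\Sigma$, for which equality holds for all such $X$, $O$ and $N$. It has $N_{\rm b}=1$, finitely many species, and smooth, compactly supported $h$ and $t$.*

We call these models *extremal*. Inequality (2.4) is the observation of [18], and the equality is new.

**Remark 1 (Metals at zero temperature).** Take $X=[-1,1]$ and $\mu=0$, so that $G^\infty(x)=x-|x|$. By Bernstein's theorem [3], $n\Delta_n(|x|;X)\to0.2801\ldots$. The best $N$-body error for the site energy of an extremal model is therefore asymptotic to $0.2801\ldots\,\kappa/N$.

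**Theorem 2.4 (Sharpness of Theorem 2.1).** *For an extremal model and $0<\beta\le\infty$, the following hold.*

*(i) For every $s\ge2$,*
$$
\limsup_{N\to\infty}\mathcal E_N(O;\mathcal V_s)^{1/N}=e^{-\gamma(E)/\kappa}.
$$

*(ii) If $\Sigma\ne E$, then for every $\theta>0$,*
$$
\limsup_{N\to\infty}\mathcal E_N(O;\mathcal U_N(\theta))^{1/N}>e^{-\gamma(E)/\kappa}.
$$

*(iii) If $\theta>1$, then $\mathcal E_N(O;\mathcal U_N(\theta))=\Delta_{\lfloor N/\kappa\rfloor}(O;\Sigma)$ for all large $N$.*

By (i), the exponent in Theorem 2.1 is optimal. By (ii), $\theta$ must tend to zero with $\varepsilon$, so linear growth of $\nu$ is the exact threshold. By (iii), at the density of states of a line defect one can do no better than polynomial approximation on all of $\Sigma$.

**Remark 2.** Theorem 2.1 cannot be obtained from a fixed polynomial in $\mathcal H$. In an extremal model, an isolated atom with potential $v\in\Sigma$ lies in $\mathcal V_1$ and has Hamiltonian $v$. So the worst-case error of $p(\mathcal H)_{\ell\ell}$ on $\mathcal V_1$ is at least $\|O-p\|_\Sigma$.

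### 2.4. Defect levels at the chemical potential

We now drop (GAP). The density $F^\infty_\ell$ jumps when an eigenvalue crosses $\mu$, but the site energy remains continuous.

**Theorem 2.5.** *Suppose that $\Sigma$ is an interval, that $\mu$ lies in a gap between two intervals of $E$, and that $s\ge1$. Then, with constants $c,C>0$ independent of $N$:*

*(i) for every model, $\mathcal E_N(G^\infty;\mathcal V_s)\le Ce^{-cN^{1/d}}$;*

*(ii) for the two-centre extremal model, $\mathcal E_N(G^\infty;\mathcal V_s)\ge ce^{-CN^{1/d}}$;*

*(iii) for every model and odd $N$, the Gauss rule for $D_\ell$ with $(N+1)/2$ nodes approximates $G^\infty_\ell$ with error at most $Ce^{-cN}$, uniformly on $\mathcal V_s$.*

The Gauss rule is the nonlinear scheme of [18]. It is a function of the moments $\operatorname{tr}[\mathcal H^n]_{\ell\ell}$ with $n\le N$, each of body-order at most $\kappa N$. For $d\ge2$ it therefore outperforms every linear approximation, already in the presence of one defect level.

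## 3. Conclusions and Discussion

For tight-binding models, the optimal body-order exponent is determined by the bands of the host and is unaffected by sufficiently sparse defect states. The loss of rate in [18] comes from using a single polynomial of the Hamiltonian, and is not inherent in the form (2.2). A real advantage of nonlinearity appears at zero temperature, when defect levels can cross the chemical potential.

These results have limitations.

- Theorem 2.1 identifies the exponent but not the subexponential factor.
- We have not tracked how $\theta$, $\eta$ and $C$ depend on $\beta$ and $\Sigma$. The construction may require large body-orders before the asymptotic rate is seen.
- The lower bounds are worst-case statements within (TB), for $d\ge2$. A particular material may converge faster.
- Self-consistent models are not treated.

## 4. Proofs

### 4.1. Preliminaries

#### 4.1.1. Logarithmic potential theory

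We use the following facts about a band set $X$; see [15, Chapters 5 and 6].

**(P1)** $g_X$ is continuous, vanishes on $X$, and is positive and harmonic elsewhere. Up to a constant it equals $\int\log|z-x|\,d\omega_X(x)$ for a probability measure $\omega_X$ on $X$. Hence $g_X(x+iy)$ is even in $y$ and increasing in $|y|$, and $g_X(z)\to\infty$ as $|z|\to\infty$.

**(P2)** If $\deg p\le n$, then $|p(z)|\le\|p\|_Xe^{ng_X(z)}$ for all $z\in\mathbb C$.

**(P3)** There are real polynomials $T_{X,n}$ of degree $n$ (normalised Fekete polynomials) with $\|T_{X,n}\|_X=1$ and $n^{-1}\log|T_{X,n}|\to g_X$ locally uniformly on $\mathbb C\setminus X$.

**(P4)** If $f$ is analytic near $X$, then $\Delta_n(f;X)\le Ce^{-cn}$ for some $c,C>0$.

#### 4.1.2. Two facts about body-order

For $K\subset\Lambda\setminus\{\ell\}$, let $u|_K$ be the configuration consisting of the atoms $K\cup\{\ell\}$.

**Lemma 4.1.** *Let $\Phi$ be invariant under translations and relabelling. Suppose that for every $u$ and $\ell$ there are countably many functions $\phi_\tau$ with*
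$$
\Phi_\ell(u|_K)=\sum_\tau\phi_\tau(K)\ \text{ for all }K,\qquad\sum_\tau\sup|\phi_\tau|<\infty,
$$
*where $\phi_\tau(K)$ depends only on $K\cap A_\tau$ for a set $A_\tau$ with $|A_\tau|<N$. Then $\Phi$ has body-order at most $N$, with potentials*
$$
V(K)=\sum_{K'\subset K}(-1)^{|K\setminus K'|}\Phi_\ell(u|_{K'}).
$$

*Proof.* The quantity $V(K)$ depends only on the cluster $u|_K$. Let $\hat\phi_\tau$ be the same alternating sum formed from $\phi_\tau$. It vanishes unless $K\subset A_\tau$. Moreover $\sum_K\hat\phi_\tau(K)=\phi_\tau(\Lambda\setminus\{\ell\})$ and $\sum_K|\hat\phi_\tau(K)|\le3^N\sup|\phi_\tau|$. Now sum over $\tau$. ∎

**Lemma 4.2.** *Let $\mathcal F=\{u(\xi):\xi\in\{\pm1\}^n\}$ with $n\ge N$, where $\xi_i$ affects only the state of the $i$-th of $n$ distinct atoms, none of which is $\ell$. Then*
$$
\mathcal E_N(O;\mathcal F)\ge\Big|2^{-n}\sum_\xi\xi_1\cdots\xi_n\,O_\ell(u(\xi))\Big|.
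$$

*Proof.* Each term of (2.2) is independent of at least one $\xi_i$. Hence $\sum_\xi\xi_1\cdots\xi_n\Phi_\ell(u(\xi))=0$, and we may replace $O_\ell$ by $O_\ell-\Phi_\ell$ on the right. ∎

#### 4.1.3. Polynomials of the Hamiltonian

For a block matrix $\mathcal A$ depending on $u$, with $|\cdot|$ the operator norm on blocks, set
$$
\|\mathcal A\|_{\eta,x}=\sum_ye^{\eta r_{xy}}|\mathcal A_{yx}|,\qquad
\|\mathcal A\|_\eta=\sup_x\|\mathcal A\|_{\eta,x},
$$
$$
\|\mathcal A\|'_\eta=\sup_x\sum_{y,m}e^{\eta\max\{r_{xy},r_{xm}\}}|\partial_m\mathcal A_{yx}|.
$$
The triangle inequality gives
$$
\|\mathcal{AB}\|_{\eta,x}\le\|\mathcal A\|_\eta\|\mathcal B\|_{\eta,x},\qquad
\|\mathcal{AB}\|'_\eta\le\|\mathcal A\|'_\eta\|\mathcal B\|_\eta+\|\mathcal A\|_\eta\|\mathcal B\|'_\eta. \tag{4.1}
$$

A *hop* from $x$ to $y$ is one summand of (2.1) for $\mathcal H_{yx}$. Its *length* is $r_{xy}$, or $r_{xm}+r_{my}$ for a three-centre term. An entry of $\mathcal H^n$ is a sum over walks of $n$ hops, and each hop introduces at most $\kappa$ new atoms.

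Put $\eta_0=\gamma_0/2$. A ball of radius $R$ contains at most $n_R\le C(1+R)^d$ atoms. By (TB), there is therefore $B\ge1$ such that, for every admissible $u$ and every $x$,
$$
\sum_{\text{hops from }x}|\text{hop}|\,e^{\eta_0\cdot\text{length}}\le B,\qquad\|\mathcal H\|'_{\eta_0}\le B. \tag{4.2}
$$
In particular $\sigma(\mathcal H)\subset[-B,B]$. We enlarge $B$ so that $\Sigma\subset(-B,B)$. For $p(z)=\sum c_iz^i$, write $\langle p\rangle=\sum|c_i|B^i$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. The *local Hamiltonian* $\mathcal H^{x,R}$ is obtained by multiplying each hop by $\prod_k\chi(r_{xk}/R)$, the product being over the atoms of the hop. It is $C^1$ and depends only on the atoms within distance $R$ of $x$.

**Lemma 4.3.** *Let $0\le\eta\le\eta_0/2$, let $X\subset[-B,B]$ be a band set, and let $p$ have degree at most $n$, where $n\ge1$.*

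*(i) $\|p(\mathcal H)\|_{\eta_0}\le\langle p\rangle$ and $\|p(\mathcal H)-p(\mathcal H^{x,R})\|_{\eta,x}\le\langle p\rangle e^{-\eta_0R/4}$.*

*(ii) $\sup_{|z|\le B}|p(z)|\le\langle p\rangle\le e^{c_Xn}\|p\|_X$, with $c_X>0$ independent of $p$ and $n$.*

*(iii) If $p$ is real and $\|p\|_X\le1$, then*
$$
\|p(\mathcal H)\|_{\eta,x}\le1+Cn^{d/2}e^{2c_X\eta n/\eta_0}\Big(\int p^2\,dD_x\Big)^{1/2}.
$$

*Proof.* (i) Expand in walks and use (4.2). A walk from $x$ to $y$ has length at least $r_{xy}$, and the cut-off changes it only if its length exceeds $R/2$.

(ii) Apply (P2) on $|z|=2B$, followed by Cauchy's estimates.

(iii) Let $\rho=2c_Xn/\eta_0$. By (i) and (ii), the sites with $r_{xy}>\rho$ contribute at most $e^{-\eta_0\rho/2}e^{c_Xn}=1$. For the remaining $n_\rho$ sites, use the Cauchy–Schwarz inequality and $\sum_y|p(\mathcal H)_{yx}|^2\le\int p^2dD_x$. ∎

### 4.2. Linear body-ordered approximation

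*Proof of Theorem 2.1.* Write $\gamma=\gamma(E)$. We may assume $\varepsilon<\min\{\frac12,\frac\gamma8\}$. We prove both estimates with the factor $N^2e^{-(\gamma-4\varepsilon)(1-\varepsilon)N/\kappa}$, which suffices after renaming $\varepsilon$.

**Step 1: The contour.** For $\beta<\infty$, $O$ has an analytic continuation $\tilde O$ to the complement of the two rays $\{\mu+iy:|y|\ge\pi/\beta\}$. On these rays $g_E\ge\gamma$ by (P1). Let $\mathscr C$ be the boundary of a large disc from which thin neighbourhoods of the rays have been removed.

For $\beta=\infty$, choose $x_*\in(\lambda_-,\lambda_+)$ with $g_E(x_*)\ge\gamma-\varepsilon$. Let $\mathscr C$ bound the part of a large disc where $\operatorname{Re}z<x_*$, and put $\tilde O(z)=1$ for $F^\infty$ and $\tilde O(z)=2(z-\mu)$ for $G^\infty$.

In both cases $g_E\ge\gamma-\varepsilon$ on $\mathscr C$, and $g_*:=\min_{\mathscr C}g_\Sigma>0$. Whenever the spectrum lies in a small neighbourhood of $\Sigma$,
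$$
O_\ell(u)=\frac1{2\pi i}\oint_{\mathscr C}\tilde O(z)\operatorname{tr}\big[(z-\mathcal H)^{-1}\big]_{\ell\ell}\,dz. \tag{4.3}
$$
All bounds below are uniform in $z\in\mathscr C$.

**Step 2: Choice of parameters.** Fix $\eta\in(0,\eta_0/2]$ with $2c_E\eta/\eta_0\le\varepsilon$ and $2c_\Sigma\eta/\eta_0\le g_*/4$.

For large $M$, the polynomial $T=T_{E,M}$ satisfies $|T(z)|\ge e^{(\gamma-2\varepsilon)M}$ on $\mathscr C$, by (P3). By Lemma 4.3(iii), we can therefore fix $M$ so that
$$
\int T^2dD_x\le N_{\rm b}+4\quad\Longrightarrow\quad\frac{\|T(\mathcal H)\|_{\eta,x}}{|T(z)|}\le\varrho:=e^{-(\gamma-4\varepsilon)M}. \tag{4.4}
$$

Next let $S=T_{\Sigma,M'}$. For large $M'$ we have $|S(z)|\ge e^{g_*M'/2}$ on $\mathscr C$. If $\sigma(\mathcal H)\subset\Sigma$, then $\int S^2dD_x\le N_{\rm b}$ for all $x$. So we can fix $M'$ such that
$$
\sigma(\mathcal H)\subset\Sigma\quad\Longrightarrow\quad\frac{\|S(\mathcal H)\|_\eta}{|S(z)|}\le\frac\varrho2. \tag{4.5}
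$$

Define polynomials in $\lambda$ by
$$
p_z(\lambda)=\frac{1-T(\lambda)/T(z)}{z-\lambda},\qquad q_z(\lambda)=\frac{1-S(\lambda)/S(z)}{z-\lambda}.
$$
By Lemma 4.3(i), we can fix $R$ such that $\mathcal H^x:=\mathcal H^{x,R}$ satisfies
$$
\Big|\operatorname{tr}[T(\mathcal H^x)^2]_{xx}-\int T^2dD_x\Big|\le1,\qquad
\big\|(z-\mathcal H)\big(q_z(\mathcal H)-q_z(\mathcal H^x)\big)\big\|_{\eta,x}\le\frac\varrho2. \tag{4.6}
$$
None of $\eta,M,M',R$ depends on $u$ or $N$.

**Step 3: An approximate inverse.** Let $f:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $N_{\rm b}+2$ and to $1$ above $N_{\rm b}+3$. Put
$$
f_x=f\big(\operatorname{tr}[T(\mathcal H^x)^2]_{xx}\big),
$$
and call $x$ *flagged* if $f_x>0$.

If $f_x<1$, then (4.6) shows that (4.4) applies. If $x$ is flagged, then $\int T^2dD_x\ge N_{\rm b}+1$. Since $|T|\le1$ on $E$ and $|T|\le e^{c_EM}$ on $[-B,B]$, it follows that
$$
D_x(\mathbb R\setminus E)\ge e^{-2c_EM}\qquad\text{for every flagged }x. \tag{4.7}
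$$

Define $\mathcal Q=\mathcal Q^0+\mathcal Q^1$ and $\mathcal K=\mathcal K^0+\mathcal K^1$ by
$$
\mathcal Q^0=p_z(\mathcal H),\qquad\mathcal Q^1_{yx}=f_x\,[q_z(\mathcal H^x)-p_z(\mathcal H)]_{yx},
$$
$$
\mathcal K^0=T(\mathcal H)/T(z),\qquad\mathcal K^1=-(z-\mathcal H)\mathcal Q^1.
$$
Then $(z-\mathcal H)\mathcal Q=I-\mathcal K$. Column $x$ of $\mathcal K$ equals column $x$ of
$$
(1-f_x)\frac{T(\mathcal H)}{T(z)}+f_x\Big[\frac{S(\mathcal H)}{S(z)}+(z-\mathcal H)\big(q_z(\mathcal H)-q_z(\mathcal H^x)\big)\Big].
$$
By (4.4)–(4.6),
$$
\|\mathcal K\|_\eta\le\varrho<1\qquad\text{whenever }\sigma(\mathcal H)\subset\Sigma. \tag{4.8}
$$

The factors $f_x$ and $q_z(\mathcal H^x)_{yx}$ are bounded together with their derivatives, and involve only atoms within distance $R$ of $x$. By (4.1) and (4.2), there is therefore $C_1\ge1$ such that, for all admissible $u$,
$$
\|\mathcal A\|_{2\eta},\ \|\mathcal A\|'_{2\eta}\le C_1\qquad\text{for }\mathcal A\in\{\mathcal Q^0,\mathcal Q^1,\mathcal K^0,\mathcal K^1\}. \tag{4.9}
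$$

Suppose $\sigma(\mathcal H)\subset\Sigma$. Then $(z-\mathcal H)^{-1}=\mathcal Q\sum_{i\ge0}\mathcal K^i$ is bounded in $\|\cdot\|_\eta$. It is also bounded in $\|\cdot\|'_\eta$, because its derivative is $(z-\mathcal H)^{-1}(\partial_m\mathcal H)(z-\mathcal H)^{-1}$. Here and below, $\mathcal K^i$ and $\mathcal K^j$ denote powers, whereas a superscript $\alpha\in\{0,1\}$ selects a summand. The identity
$$
(z-\mathcal H)^{-1}=\mathcal Q\sum_{i<j}\mathcal K^i+\mathcal R_j,\qquad\mathcal R_j=(z-\mathcal H)^{-1}\mathcal K^j, \tag{4.10}
$$
persists under small changes of $u_m$. By (4.1), (4.8) and (4.9),
$$
\|\mathcal R_j\|_\eta+\|\mathcal R_j\|'_\eta\le Cj\varrho^{\,j-1}. \tag{4.11}
$$
The bounds on the resolvent and (4.3) prove the theorem for bounded $N$, with $O^N=0$. From now on $N$ is large.

**Step 4: The approximation and its body-order.** Set
$$
j=\Big\lfloor\frac{(1-\varepsilon)N}{\kappa M}\Big\rfloor,\qquad n_*=\Big\lfloor\frac{\varepsilon N-1}{n_R}\Big\rfloor.
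$$
The $(\ell,\ell)$ block of $\mathcal Q\sum_{i<j}\mathcal K^i$ is the sum of the terms
$$
\mathcal Q^{\alpha_i}_{x_{i+1}x_i}\,\mathcal K^{\alpha_{i-1}}_{x_ix_{i-1}}\cdots\mathcal K^{\alpha_0}_{x_1x_0}, \tag{4.12}
$$
over $0\le i<j$, closed paths $x_0=\ell,x_1,\dots,x_{i+1}=\ell$, and labels $\alpha_0,\dots,\alpha_i\in\{0,1\}$. To each term we attach a set of sites and a length,
$$
\mathcal D=\{x_a:\alpha_a=1\},\qquad\mathcal L=\sum_{a=0}^ir_{x_ax_{a+1}}.
$$
We *keep* the term if $|\mathcal D|\le n_*$ and *discard* it otherwise. Define $O^N_\ell$ as the real part of the right side of (4.3), with $[(z-\mathcal H)^{-1}]_{\ell\ell}$ replaced by the sum of the kept terms.

In a kept term, expand every explicit occurrence of $\mathcal H$ into hops, leaving $f_x$ and $q_z(\mathcal H^x)$ unexpanded. Each factor of (4.12) contributes at most $M$ hops. The unexpanded quantities involve only atoms within distance $R$ of $\mathcal D$. Apart from $\ell$, each resulting term therefore depends on the presence and the states of at most
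$$
\kappa Mj+n_*n_R\le N-1
$$
atoms. By (4.2), the expansion converges absolutely, with bounds that also hold on every subconfiguration. Lemma 4.1 shows that $O^N$ has body-order at most $N$, with $C^1$ potentials.

**Step 5: The discarded terms.** Fix $i$. By (4.9), the sums over all paths and labels satisfy
$$
\sum e^{\eta\mathcal L}\,|\text{term}|\le(2C_1)^{i+1},\qquad
\sum e^{\eta\mathcal L+\eta r_{\ell m}}\,|\partial_m\text{term}|\le(i+1)(2C_1)^{i+1}. \tag{4.13}
$$
For the second bound, suppose that the derivative falls on factor $a$. The weights in (4.9) then multiply to the exponential of
$$
2\eta\Big(\sum_{b\ne a}r_{x_bx_{b+1}}+\max\{r_{x_ax_{a+1}},r_{x_am}\}\Big)\ge2\eta\max\{\mathcal L,r_{\ell m}\}\ge\eta\mathcal L+\eta r_{\ell m}.
$$
The bounds (4.13) hold for all admissible $u$, and so also justify termwise differentiation.

Now let $u\in\mathcal U_N(\theta)$, with $\nu(u,L)\le\theta L$ and $L\le N$. Since $f_x\ge0$ is $C^1$, its derivatives vanish wherever it does. So a term and its derivatives vanish at $u$ unless every site of $\mathcal D$ is flagged.

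Follow the path, and start a new ball of radius $L$ at each vertex that lies outside the current ball. This covers the vertices by at most $1+\mathcal L/L$ balls centred at atoms. By (4.7), each ball contains at most $e^{2c_EM}\theta L$ flagged sites. A discarded term that contributes must therefore satisfy
$$
\frac{\varepsilon N}{2n_R}\le|\mathcal D|\le e^{2c_EM}\theta\,(N+\mathcal L).
$$
Fix $\theta>0$ so small that this forces $\eta\mathcal L\ge(\gamma+\log2C_1)N$. This choice does not depend on $N$, $L$ or $u$. By (4.13) and $j\le N$, the discarded terms sum to at most $N^2e^{-\gamma N}$, and their derivatives to at most $N^2e^{-\gamma N}e^{-\eta r_{\ell m}}$.

**Step 6: Conclusion.** By (4.3) and (4.10), $O_\ell-O^N_\ell$ is the real part of the contour integral of $\mathcal R_j$ and the discarded terms. Both estimates follow from Step 5, (4.11), and
$$
\varrho^{\,j-1}\le\varrho^{-2}e^{-(\gamma-4\varepsilon)(1-\varepsilon)N/\kappa}.
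$$
Finally, $O_\ell$ and $\mathcal U_N(\theta)$ are invariant under the orthogonal group. Averaging $O^N$ over this group makes the potentials invariant and preserves the estimates. ∎

*Proof of Proposition 2.2.* We may enlarge $E_0$ to a band set in the interior of $E$. Let $X_1$ be the closure of $[-B,B]\setminus E$. Apply (P4) on $E_0\cup X_1$ to the function that equals $0$ near $E_0$ and $2$ near $X_1$. For large $n$, this gives real polynomials $p_n$ with $p_n^2\ge1$ on $X_1$, $p_n^2\le Ce^{-cn}$ on $E_0$, and $\langle p_n^2\rangle\le e^{Cn}$.

If $x$ has distance more than $\rho$ from all the balls, then $\mathcal H^{x,\rho}$ is the same for $u$ and $u^{\rm ref}$. By Lemma 4.3(i),
$$
D_x(\mathbb R\setminus E)\le\int p_n^2\,dD_x\le Ce^{-cn}+Ce^{Cn}e^{-\eta_0\rho/4}.
$$
Taking $n$ to be a small multiple of $\rho$ gives $D_x(\mathbb R\setminus E)\le C\sum_{\mathbf y}e^{-c|\mathbf r_x-\mathbf y|}$ for every atom $x$, where $\mathbf y$ ranges over the centres.

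Sum this over a ball of radius $L$. A centre whose distance from that ball lies in $[iL,(i+1)L)$ contributes at most $Ce^{-ci/2}$, and there are at most $C(1+i)^d$ such centres. The sum over $i\ge0$ converges. ∎

### 4.3. Lower bounds

#### 4.3.1. The extremal models

Let $\Sigma\subset[-B_0,B_0]$, and take $N_{\rm b}=1$, $r_0=2$ and $v_0=B_0+1$. Choose a smooth function $\varphi$ supported in $[3,9]$ with
$$
\varphi(r)=B_0(r-4)\ \text{ on }[4,5],\qquad\varphi(r)=B_0(r-7)\ \text{ on }[7,8].
$$
Choose also a smooth $\psi$ that equals $1$ on $[0,10]$ and $0$ on $[11,\infty)$.

By greedy colouring, a fixed finite number of colours suffices to colour any admissible set of positions so that atoms at distance at most $22$ have different colours. A *species* is a triple $(c,\tau,\tilde\tau)$. Here $c$ is a colour, $\tau$ is a function from colours to $\{0,\pm1\}$, and $\tilde\tau$ is a symmetric function from pairs of colours to $\{0,\pm1\}$.

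For $\kappa=1$, set $t=0$ and
$$
h(u_{xy})=\tau_x(c_y)\,\tau_y(c_x)\,\varphi(r_{xy}).
$$
For $\kappa=2$, set $h=0$ and
$$
t(u_{xm},u_{ym})=\tau_x(c_y)\,\tau_y(c_x)\,\tilde\tau_m(c_x,c_y)\,\varphi(|\mathbf r_{xm}-\mathbf r_{ym}|)\,\psi(r_{xm})\,\psi(r_{ym}).
$$
Both models satisfy (TB), and in both $\mathcal H_{xx}=v_x$. With a colouring as above, each atom can use its own species to multiply the bonds at which it is an endpoint by arbitrary factors in $\{0,\pm1\}$. For $\kappa=2$, it can do the same for the bonds of which it is a third centre.

**Proposition 4.4.** *Let $X$, $O$ and $N$ be as in Theorem 2.3, let $n=\lfloor N/\kappa\rfloor$, and fix $x_*\in X$. There is a family $\mathcal F$ of finite configurations with*
$$
\mathcal E_N(O;\mathcal F)\ge\Delta_n(O;X).
$$
*The eigenvalues of each member are $n+2$ distinct points of $X$, each taken once, together with $n+1$ copies of $x_*$ if $\kappa=2$.*

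*Proof.* **A Jacobi matrix** (cf. [6, 13]). Let $p$ be the best approximation of degree at most $n$. By the alternation theorem [8, Chapter 3], there are points $x_0<\dots<x_{n+1}$ in $X$ at which $O-p$ takes the values $\pm\Delta_n(O;X)$ with alternating signs.

Let $\omega(z)=\prod_i(z-x_i)$ and $w_i=c/|\omega'(x_i)|$, with $c$ chosen so that $\sum w_i=1$. Let $J$ be the unique Jacobi matrix on the basis $\mathbf e_0,\dots,\mathbf e_{n+1}$ whose spectral measure at $\mathbf e_0$ is $\sum w_i\delta_{x_i}$. Write $a_i=J_{ii}\in[-B_0,B_0]$ and $b_i=J_{i-1,i}\in(0,B_0]$, and put $\Pi=b_1\cdots b_{n+1}$.

By Cramer's rule, $[(z-J)^{-1}]_{0,n+1}=\Pi/\omega(z)$. The normalised eigenvectors therefore satisfy $\phi_i(0)\phi_i(n+1)=\Pi/\omega'(x_i)$, which gives $\phi_i(n+1)^2=(\Pi/c)^2w_i$. Summing over $i$ shows that $\Pi=c$. The spectral measures at $\mathbf e_0$ and $\mathbf e_{n+1}$ thus coincide, and uniqueness yields
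$$
a_i=a_{n+1-i},\qquad b_i=b_{n+2-i}.
$$
Since $J$ is tridiagonal, $p(J)_{0,n+1}=0$. Hence
$$
|O(J)_{0,n+1}|=\Big|\sum_i(-1)^iw_i\,(O-p)(x_i)\Big|=\Delta_n(O;X). \tag{4.14}
$$

**Realisation by atoms.** We use atoms $1,\dots,n$ for $\mathbf e_1,\dots,\mathbf e_n$, and two atoms $\ell,\ell'$ for $(\mathbf e_0\pm\mathbf e_{n+1})/\sqrt2$. In this basis, $\ell$ and $\ell'$ have diagonal entry $a_0$ and are not coupled to each other. Each is coupled to atoms $1$ and $n$ with modulus $b_1/\sqrt2$.

Put $n'=\lfloor n/2\rfloor$ and $l_i=4+b_i/B_0$. Let $\zeta_1=0$ and $\zeta_i=\zeta_{i-1}+l_i$. Let $y=l_{n'+1}/2$ if $n$ is even, and $y=2$ if $n$ is odd. Place the atoms in a plane as follows.

- For $1\le i\le n'$, put atom $i$ at $(\zeta_i,y)$ and atom $n+1-i$ at $(\zeta_i,-y)$.
- If $n$ is odd, put atom $n'+1$ on the horizontal axis to the right of $\zeta_{n'}$, at distance $l_{n'+1}$ from $(\zeta_{n'},\pm y)$.
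- Put $\ell$ and $\ell'$ on the negative horizontal axis, at distances $4+b_1/(\sqrt2B_0)$ and $7+b_1/(\sqrt2B_0)$ from $(0,\pm y)$.
- If $\kappa=2$, add one auxiliary atom with potential $x_*$ for each of the $n+1$ bonds of $J$. Use $(\zeta_i,\pm5)$ for bonds $i$ and $n+2-i$, where $1\le i\le n'$, and $(\zeta_{n'}+4,\pm5)$ for the remaining one or two bonds.

All distances exceed $2$. Each auxiliary atom lies within distance $10$ of the atoms of its bond, where the first and last bonds each involve both $\ell$ and $\ell'$.

Choose the potentials to be the diagonal entries. Choose the species to give the required signs and to switch off all other couplings. For $\kappa=2$, each bond is mediated by its own auxiliary atom only. Then $\mathcal H$ is $J$ in the new basis, together with the decoupled auxiliary atoms.

**Parity.** Let atom $i$, for $1\le i\le n$, multiply bond $i+1$ by a sign $\xi_i$, through its species. If $\kappa=2$, let each auxiliary atom multiply its bond by a further sign. There are $n$ signs for $\kappa=1$ and $2n+1$ for $\kappa=2$, so at least $N$ in both cases.

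Changing the signs conjugates $J$ by a diagonal matrix with entries $\pm1$. The spectrum is therefore unchanged, and
$$
O_\ell(u(\xi))=\tfrac12\big(O(J)_{00}+O(J)_{n+1,n+1}\big)+\Big(\prod\xi\Big)\,O(J)_{0,n+1},
$$
where the product is over all the signs. Now apply Lemma 4.2 and (4.14). ∎

*Proof of Theorem 2.3.* A closed walk of $n\ge1$ hops involves at most $\kappa n$ atoms, including $\ell$. By Lemma 4.1, $\operatorname{tr}p(\mathcal H)_{\ell\ell}$ has body-order at most $\kappa n$ if $\deg p\le n$. Its error is at most $N_{\rm b}\|O-p\|_X$, which proves (2.4). For the models above, Proposition 4.4 gives the reverse inequality. ∎

#### 4.3.2. Sharpness of the exponent

Write $X^+=X$ if $\beta<\infty$, and $X^+=X\cup\{\lambda_-,\lambda_+\}$ if $\beta=\infty$. The next lemma is a form of the Bernstein–Walsh converse theorem.

**Lemma 4.5.** *For every band set $X\subset\Sigma$, we have $\limsup_n\Delta_n(O;X^+)^{1/n}\ge e^{-\gamma(X)}$.*

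*Proof.* Suppose instead that $\Delta_n(O;X^+)\le Ce^{-\gamma'n}$ for some $\gamma'>\gamma(X)$. Apply (P2) to the differences of consecutive best approximations. These approximations then converge on $\Omega=\{g_X<\gamma'\}$ to an analytic function $f$, and $f=O$ on $X^+$. By the minimum principle, every component of $\Omega$ contains an interval of $X$.

If $\beta<\infty$, take the component containing $z_0=\mu+i\pi/\beta$. By (P1), it contains the vertical segment joining any of its points to the conjugate point. Its intersection with the strip $|\operatorname{Im}z|<\pi/\beta$ is therefore connected, and $f=O$ there. This is impossible because $O$ is unbounded near $z_0$.

If $\beta=\infty$, take the component containing $[\lambda_-,\lambda_+]$. On it, $f$ coincides with one of the two polynomial branches of $O$. But $O$ follows different branches at $\lambda_-$ and $\lambda_+$, and the branches differ at both points. This is again a contradiction. ∎

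*Proof of Theorem 2.4.* Let $n=\lfloor N/\kappa\rfloor$. In each application of Proposition 4.4 we take $x_*\in E$.

(i) Theorem 2.1 gives the upper bound. For $X=E^+$, the family $\mathcal F$ lies in $\mathcal V_2$, so Lemma 4.5 gives the lower bound.

(iii) For $X=\Sigma$, the family $\mathcal F$ lies in $\mathcal V_{N+2}$, which is contained in $\mathcal U_N(\theta)$ for large $N$. Combine this with (2.4).

(ii) Choose an interval $[\lambda-\rho,\lambda+\rho]\subset\Sigma\setminus E$, so small that $O$ continues analytically to a neighbourhood of the disc $|z-\lambda|\le\rho$. Choose $0<\delta<\rho/3$ with
$$
c_E+\theta\log(3\delta/\rho)\le-\gamma(E),
$$
and put $I=[\lambda-\delta,\lambda+\delta]$. For large $N$, let $Y_N$ consist of the $s_N=\lfloor\theta N\rfloor-2$ Chebyshev points of $I$, and let $X_N=E^+\cup Y_N$.

The family $\mathcal F$ for $X_N$ has at most $\theta N$ eigenvalues outside $E$. Hence
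$$
\mathcal E_N(O;\mathcal U_N(\theta))\ge\Delta_n(O;X_N).
$$

Let $p$ be the best approximation on $X_N$. By Lemma 4.3(ii), $|O-p|\le Ce^{c_EN}$ on the disc. Interpolate $O-p$ at $Y_N$. The Lebesgue constant is $O(\log N)$, and Hermite's formula bounds the interpolation error on $I$ by $Ce^{c_EN}(3\delta/\rho)^{s_N}$; see [19, Chapters 11 and 15]. Therefore
$$
\Delta_n\big(O;(E\cup I)^+\big)\le C(\log N)\,\Delta_n(O;X_N)+Ce^{-\gamma(E)N}.
$$

By the maximum principle, $g_{E\cup I}<g_E$ outside $E\cup I$, and so $\gamma(E\cup I)<\gamma(E)$. Lemma 4.5 now gives
$$
\limsup_{N\to\infty}\Delta_n(O;X_N)^{1/N}\ge e^{-\gamma(E\cup I)/\kappa}>e^{-\gamma(E)/\kappa}.\qquad∎
$$

### 4.4. Defect levels at the chemical potential

In this subsection $G=G^\infty$, and the hypotheses of Theorem 2.5 are in force.

**Lemma 4.6.** *For each $s'$ there are $c,C>0$ such that $\Delta_n(G;E\cup Y)\le Ce^{-cn}$ for all $n$ and all $Y\subset\Sigma$ with $|Y|\le s'$.*

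*Proof.* Let $0<\delta\le\frac12\operatorname{dist}(\mu,E)$. Choose $x_*\in[\mu,\mu+\delta]$ at distance at least $\delta/(2s'+2)$ from $Y$. Let $\mathscr C$ bound the region $\{|z|<2B,\ \operatorname{Re}z<x_*\}$. For large $n$, put
$$
W(z)=T_{E,n-s'}(z)\prod_{y\in Y}(z-y),\qquad
p(\lambda)=\frac1{2\pi i}\oint_{\mathscr C}2(z-\mu)\,\frac{1-W(\lambda)/W(z)}{z-\lambda}\,dz.
$$
Then $p$ is a polynomial of degree less than $n$.

The function $\tilde G(\lambda)=2(\lambda-\mu)\chi_{(-\infty,x_*)}(\lambda)$ differs from $G$ by at most $2\delta$. By Cauchy's formula, $p=\tilde G$ on $Y$. All these contours lie in one compact subset of $\mathbb C\setminus E$, so (P3) gives $\|p-\tilde G\|_E\le C\delta^{-s'}e^{-c'n}$ with $c'>0$. Take $\delta=e^{-c'n/(s'+1)}$. ∎

*Proof of Theorem 2.5.* (i) Suppose that $u,u'\in\mathcal V_s$ agree within distance $R$ of $\ell$. Let $Y$ be the set of their eigenvalues outside $E$, and take the polynomial of Lemma 4.6 with $s'=2s$. By Lemma 4.3(i) and (ii),
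$$
|G_\ell(u)-G_\ell(u')|\le Ce^{-cn}+Ce^{c_En}e^{-\eta_0R/4}.
$$
This is at most $Ce^{-c''R}$ when $n$ is a small multiple of $R$.

Define $\Phi_\ell(u)$ as the infimum of $G_\ell(u')$ over all $u'\in\mathcal V_s$ that agree with $u$ within distance $R$ of $\ell$, and as $0$ if there are none. By Lemma 4.1, $\Phi$ has body-order at most $n_R$. Take $R$ to be a small multiple of $N^{1/d}$.

(iii) We follow [18, Appendix D] and use standard properties of Gauss quadrature [17, Chapter III]. If $D_\ell$ is supported on at most $(N+1)/2$ points, the rule is exact. Otherwise it has positive weights of total mass $N_{\rm b}$, its nodes lie in $\Sigma$, and it is exact up to degree $N$. Each interval free of $\operatorname{supp}D_\ell$ contains at most one node.

The nodes and eigenvalues outside $E$ thus form a set $Y$ whose size is bounded in terms of $s$ and $E$. The error is at most $2N_{\rm b}\Delta_N(G;E\cup Y)$, and Lemma 4.6 applies.

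(ii) Let $n\in\{N,N+1\}$ be even, and put $R=\lceil(n+1)^{1/d}\rceil$. Take a cubic grid of $R^d$ atoms with spacing $4+b/B_0$, with $\ell$ at a corner. Choose the species so that $\mathcal H=\operatorname{diag}(v)-bA$, where $A$ is the nearest-neighbour adjacency matrix. For $x\ne\ell$, set $v_x=v_*$, where $v_*>\mu$ is an interior point of $E$. The constant $b>0$ is small and independent of $N$.

Let $A'$ be $A$ with the site $\ell$ deleted, let $\mathbf a$ be the indicator vector of the neighbours of $\ell$, and put $b'=b/(v_*-\mu)$. Define
$$
\phi_\ell=1,\qquad\phi'=\sum_{i\ge1}(b')^i(A')^{i-1}\mathbf a,\qquad v_\ell=\mu+b\,\mathbf a\cdot\phi',
$$
where $\phi'$ is the restriction of $\phi$ to the other sites. Then $\mathcal H\phi=\mu\phi$. For small $b$ we have $\|\phi\|\le2$ and $\phi_x\ge(b')^{dR}$ for all $x$. The weights $w_x=\phi_x^2/\|\phi\|^2$ therefore satisfy
$$
w_\ell\ge\tfrac14,\qquad w_x\ge w:=\tfrac14(b')^{2dR}.
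$$

Choose $n$ atoms other than $\ell$, and add $\delta\xi_x/w_x$ to their potentials, where $\xi_x=\pm1$ and $0<\delta\le bw$. This perturbation has norm at most $\delta/w$. By Weyl's inequality, one eigenvalue $\lambda(\xi)$ lies within $O(b)$ of $\mu$, and all the others lie within $O(b)$ of $v_*$. So these configurations belong to $\mathcal V_1$, and $\lambda(\xi)$ is isolated uniformly in $N$.

Write $\bar\xi=\sum_x\xi_x$, and note that $|\delta\bar\xi|\le\delta/w$. First-order perturbation theory gives $\lambda(\xi)=\mu+\delta\bar\xi+O(\delta^2/w^2)$, and the weight of its eigenvector at $\ell$ is $w_\ell+O(\delta/w)$. Since $G$ vanishes at all other eigenvalues,
$$
G_\ell(u(\xi))=w_\ell\,\delta\,\big(\bar\xi-|\bar\xi|\big)+O(\delta^2/w^2),
$$
with a constant independent of $N$.

The linear term $\bar\xi$ is orthogonal to the parity $\prod\xi_x$. The second difference of $i\mapsto|n-2i|$ equals $4$ at $i=n/2$ and vanishes elsewhere. Hence
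$$
\Big|2^{-n}\sum_\xi\Big(\prod\xi_x\Big)|\bar\xi|\Big|
=2^{-n}\Big|\sum_{i=0}^n(-1)^i\binom ni|n-2i|\Big|
=2^{2-n}\binom{n-2}{n/2-1}\ge\frac1n .
$$
By Lemma 4.2,
$$
\mathcal E_N(G;\mathcal V_1)\ge\frac{\delta}{4n}-C\frac{\delta^2}{w^2}.
$$
Taking $\delta$ to be a small multiple of $w^2/n$ gives $\mathcal E_N(G;\mathcal V_1)\ge c\,w^2/n^2\ge c\,e^{-CN^{1/d}}$. Since $\mathcal V_1\subset\mathcal V_s$, the proof is complete. ∎
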